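\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}

\title{An elementary $L^2$ estimate for Kolmogorov equations\\
and a short proof of weak uniqueness for critical SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Priola's theorem on weak existence and uniqueness for
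\[
dX_t=AX_t\,dt+(-A)^{1/2}F(X_t)\,dt+dW_t,\qquad X_0=x\in H.
\]
The operator $A$ is self-adjoint and negative definite with trace class inverse,
and the noise $W$ is cylindrical. Priola's theorem concerns locally H\"older maps
$F:H\to H$ of linear growth. Our argument uses only the continuity of $F$ in place
of the H\"older condition, so it also answers the question left open in his
paper. Schauder estimates are replaced by an $L^2$ inequality which follows from
the It\^o isometry, and the localization principle is replaced by a single
truncation of $F$.
\end{abstract}

\section{Introduction}

This note is about the stochastic evolution equation
\begin{equation}\label{sde}
dX_t=AX_t\,dt+(-A)^{1/2}F(X_t)\,dt+dW_t,\qquad X_0=x,
\end{equation}
in a real separable Hilbert space $H$, driven by a cylindrical Wiener process
$W$. The assumptions on $A$ and the notion of weak mild solution are those of
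Priola \cite{P2}; they are recalled in Section 1.1. We prove the following.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $F:H\to H$ be continuous and let $x\in H$.
\begin{enumerate}
\item[(i)] If $|F(y)|\le C(1+|y|)$ for some $C>0$ and all $y\in H$, then
\eqref{sde} has a weak mild solution.
\item[(ii)] Any two weak mild solutions of \eqref{sde} have the same law on
$C([0,\infty);H)$.
\end{enumerate}
\end{theorem}

For $F$ which is $\theta$-H\"older on bounded sets, $\theta\in(0,1)$, this is
\cite[Theorem 1]{P2}, together with its extension without growth condition in
\cite[Section 7]{P2}. The statement for continuous $F$ of linear growth appeared
in \cite{P1}, but the proof relied on an $L^\infty$ gradient bound which is false
\cite{DP}. It is posed as an open problem in \cite{P2}, and we know of no earlier
solution. Section 2 describes what it gives for equations of Burgers and
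Cahn--Hilliard type.

Before \cite{P2}, uniqueness was available for bounded $F$ of small H\"older norm
through the work of Da Prato \cite{D}. Afterwards Han \cite{Han} used a
generalized coupling, which also handles multiplicative noise; for \eqref{sde} it
requires $\theta>1/2$ and a stronger condition on the eigenvalues of $A$.
Bertacco, Orrieri and Scarpa \cite{BOS} need no H\"older condition for drifts
$(-A)^\beta F$ with $\beta<1/2$, but leave out the case $\beta=1/2$ with
cylindrical noise. See also \cite{AB} for heat and damped equations with
uniformly continuous drift. The only proof we know that covers \eqref{sde} for
every $\theta$ is the one in \cite{P2}.

That proof starts from Schauder estimates for a family of Ornstein--Uhlenbeck
operators with frozen drift, obtained from Gaussian derivative formulae and
interpolation. It then passes to a martingale problem, covers $H$ by balls on
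which $F$ is nearly constant, and invokes a localization theorem and a theorem on
stopped martingale problems. Two observations make all of this unnecessary.

The first concerns the Kolmogorov equation $\partial_su+Lu=-f$, $u(T)=0$, where
$L$ is the generator of \eqref{sde} for $F=0$. We measure functions along the
Ornstein--Uhlenbeck process $Z$ which has \emph{the same initial law as the
solution under study}. In Section 3 we show that, for all $\lambda>0$,
\begin{equation}\label{intro}
\big\|(\lambda-A)^{1/2}Du\big\|\le\sqrt2\,\|f\|,\qquad\text{where }\
\|f\|^2=\int_0^Te^{\lambda t}\,\E|f(t,Z_t)|^2\,dt .
\end{equation}
This gives uniqueness by a contraction argument (Section 5) as soon as
$|S_\lambda F|\le1/2$ on $H$, where $S_\lambda=(-A)^{1/2}(\lambda-A)^{-1/2}$.

The second is that $S_\lambda\to0$ uniformly on compact subsets of $H$ as
$\lambda\to\infty$, while $\{F(X_t):t\le T\}$ is compact. Along any trajectory,
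therefore, the smallness condition holds for large $\lambda$, and there is no
need to freeze the drift. It suffices to truncate $F$ (Section 6) and to continue
the solution after a stopping time, which the existence proof does at no extra
cost (Section 4).

\begin{remark}
Several ingredients are borrowed. The scheme of Section 5, an a priori bound on
the occupation measure followed by a contraction, is due to Stroock and Varadhan
\cite{SV}; the contraction is also used, in H\"older norms, in
\cite[Section 5.2]{P2}. The step from marginals to path laws follows
\cite[Theorem 4.4.2]{EK}. The stationary analogue of \eqref{intro}, for the
invariant Gaussian measure $\mu$, is classical (see \cite[Section 10.2]{DZ} and
\cite{CG}). Estimates of that kind give pathwise uniqueness for bounded drifts
and $\mu$-almost every $x$ in \cite{DFPR}; it is the change of reference measure
that lets us reach every $x$. Time-dependent reference measures for Kolmogorov
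operators appear in \cite{GL,BDR}, and the variance identity and commutation rule
behind \eqref{intro} are standard semigroup tools \cite{BGL}. Section 4 combines
Tonelli's delay scheme with the compactness method of \cite{GG} and
\cite[Section 4]{P2}. Continuing a stopped solution with a truncated drift is a
standard device, used for instance in \cite{BOS}.
\end{remark}

\subsection{Notations and preliminaries}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner
product of $H$.

\begin{hypothesis}\label{hyp}
The operator $A$ is self-adjoint on $H$, $A\le-\omega I$ for some $\omega>0$, and
$A^{-1}$ is of trace class.
\end{hypothesis}

Thus $Ae_k=-\lambda_ke_k$ in an orthonormal basis $(e_k)$, with
$\lambda_k\ge\omega$ and $\sum_k\lambda_k^{-1}<\infty$. Put
$x^k=\langle x,e_k\rangle$, let $\pi_n$ be the orthogonal projection onto the
span of $e_1,\dots,e_n$, and let $D_k$ be the derivative along $e_k$. Since
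$\|(-A)^{1/2}e^{tA}\|_{\mathcal L(H)}\le t^{-1/2}$, we may define
\[
Jb(t)=\int_0^t(-A)^{1/2}e^{(t-s)A}b_s\,ds
\]
for locally bounded measurable $b:[0,\infty)\to H$. For $\lambda>0$ the operator
$S_\lambda=(-A)^{1/2}(\lambda-A)^{-1/2}$ satisfies
\begin{equation}\label{S}
\frac{\omega}{\lambda+\omega}\,|h|^2\ \le\
|S_\lambda h|^2=\sum_k\frac{\lambda_k}{\lambda+\lambda_k}(h^k)^2\ \le\ |h|^2 .
\end{equation}

A cylindrical Wiener process on $(\Omega,\cF,(\cF_t),\P)$ is a sequence
$W=(W^k)$ of independent, adapted, real Brownian motions such that
$W_{s+\cdot}-W_s$ is independent of $\cF_s$ for each $s$. Under Hypothesis
\ref{hyp} the stochastic convolution
$W_A(t)=\sum_ke_k\int_0^te^{-\lambda_k(t-s)}dW^k_s$ has a version with continuous
paths in $H$ \cite{IMMTZ}. This fact is also quoted in \cite[Section 1.1]{P2}.
Apart from it we use only textbook results: finite-dimensional stochastic
calculus and the theorems of Arzel\`a--Ascoli and Prokhorov.

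Let $G:H\to H$ be continuous. A \emph{solution with drift $G$} is a continuous
adapted $H$-valued process $X$, on some filtered probability space carrying a
cylindrical Wiener process $W$, such that almost surely
\begin{equation}\label{mild}
X=Z+J(G(X)),\qquad\text{where }\ Z_t=e^{tA}X_0+W_A(t).
\end{equation}
We allow $X_0$ to be random. A \emph{weak mild solution} of \eqref{sde} is a
solution with drift $F$ and $X_0=x$. By variation of constants in each
coordinate, \eqref{mild} is equivalent to
\begin{equation}\label{coord}
dX^k_t=\big(-\lambda_kX^k_t+\lambda_k^{1/2}G^k(X_t)\big)\,dt+dW^k_t,\qquad k\ge1.
\end{equation}
The symbols $\P$ and $\E$ always refer to the space on which the process in
question is defined.

\subsection{The Ornstein--Uhlenbeck semigroup}

For bounded Borel $g$ let $P_tg(x)=\E g(e^{tA}x+W_A(t))$. This is the transition
semigroup of $Z$. Suppose that $g$ is a smooth function of $x^1,\dots,x^n$,
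bounded together with each of its derivatives. Then so is $P_tg$, and
\begin{equation}\label{comm}
\partial_tP_tg=LP_tg,\qquad D_kP_tg=e^{-\lambda_kt}P_tD_kg,\qquad
\text{where }\ L=\sum_k\big(\tfrac12D_k^2-\lambda_kx^kD_k\big).
\end{equation}
The first identity is the backward equation in $\R^n$, and the second follows by
differentiating under the expectation.

Given $T>0$, let $\cB$ be the space of bounded Borel functions
$f(t,x)=f_t(x)$ on $[0,T]\times H$. Let $\cB_n$ consist of those which depend
only on $(t,x^1,\dots,x^n)$, and let $\cC_n\subset\cB_n$ consist of those which
are smooth with bounded derivatives. For any finite Borel measure $\rho$ on
$[0,T]\times H$,
\begin{equation}\label{dense}
\cC_n\text{ is dense in }\cB_n,\quad\text{and}\quad
\cC:=\textstyle\bigcup_n\cC_n\text{ is dense in }\cB,\quad\text{in }L^2(\rho).
\end{equation}
The first claim is finite-dimensional. The second follows from it, because
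bounded continuous functions are dense in $L^2(\rho)$, and
$f(t,\pi_nx)\to f(t,x)$ boundedly for such $f$.

\section{Examples}

Let $h:\R\to\R$ be continuous with at most linear growth. On a bounded domain the
map $v\mapsto h\circ v$ is then continuous from $L^2$ to $L^2$ and has linear
growth. Theorem \ref{main} therefore applies to the two equations below. They are
treated in \cite[Section 2]{P2} when $h$ is the sum of a H\"older function and a
Lipschitz function.

\paragraph{Burgers-type equations.}
Consider $dv=\partial_\xi^2v\,dt+\partial_\xi h(v)\,dt+dW$ in $H=L^2(0,\pi)$,
with Dirichlet conditions. Here $\lambda_k=k^2$ and
$F(v)=(-A)^{-1/2}\partial_\xi h(v)$. The operator $(-A)^{-1/2}\partial_\xi$ is
bounded on $H$ by Bessel's inequality, since the $k$-th coordinate of
$(-A)^{-1/2}\partial_\xi w$ is $-\sqrt{2/\pi}\int_0^\pi w(\xi)\cos(k\xi)\,d\xi$.

\paragraph{Cahn--Hilliard-type equations.}
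Consider $dv=-\Delta^2v\,dt+\Delta h(v)\,dt+dW$, where $\Delta$ is the Neumann
Laplacian and $H$ is the space of mean zero functions in $L^2((0,\pi)^3)$. The
eigenvalues of $-A=\Delta^2$ are $|k|^4$, $k\in\N_0^3\setminus\{0\}$, and their
reciprocals are summable. Here $F(v)$ is the orthogonal projection of $-h(v)$
onto $H$.

\section{A regularity result in $L^2$}

Fix $T>0$, $\lambda>0$ and an arbitrary law for $Z_0$. For bounded Borel $f$ on
$[0,T]\times H$, with values in $\R$ or in $H$, set
\begin{equation}\label{norm}
\|f\|^2=\int_0^Te^{\lambda t}\,\E|f(t,Z_t)|^2\,dt .
\end{equation}
This is the norm of $L^2(m)$ for the finite measure
$m(dt,dx)=e^{\lambda t}\,\P(Z_t\in dx)\,dt$. For $f\in\cC_n$ define
\begin{equation}\label{u}
u(s,x)=\int_s^TP_{t-s}f_t(x)\,dt .
\end{equation}
By \eqref{comm}, $u$ is a $C^{1,2}$ function of $(s,x^1,\dots,x^n)$ with bounded
space derivatives, and it satisfies $\partial_su+Lu=-f$ and $u(T,\cdot)=0$.

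\begin{theorem}\label{reg}
For every $f\in\cC$ we have $\|(\lambda-A)^{1/2}Du\|\le\sqrt2\,\|f\|$.
\end{theorem}

\begin{proof}
For $0\le s\le t\le T$ put $a_k(s,t)=\E|D_kP_{t-s}f_t(Z_s)|^2$. It\^o's formula
gives $f_t(Z_t)=P_tf_t(Z_0)+\sum_k\int_0^tD_kP_{t-s}f_t(Z_s)\,dW^k_s$, where the
sum is finite. By the It\^o isometry,
\begin{equation}\label{var}
\sum_k\int_0^ta_k(s,t)\,ds\le\E|f_t(Z_t)|^2 .
\end{equation}
Let $r=(t-s)/2$. By \eqref{comm},
$D_kP_{t-s}f_t=e^{-\lambda_kr}P_r(D_kP_rf_t)$. Jensen's inequality and the Markov
property of $Z$ give
\begin{equation}\label{half}
a_k(s,t)\le e^{-2\lambda_kr}\,\E|D_kP_rf_t(Z_{s+r})|^2
=e^{-\lambda_k(t-s)}\,a_k\big(\tfrac{s+t}2,t\big).
\end{equation}
Now differentiate \eqref{u}. Apply the Cauchy--Schwarz inequality, using
$\int_s^Te^{-(\lambda+\lambda_k)(t-s)}dt\le(\lambda+\lambda_k)^{-1}$, and then
\eqref{half}:
\[
(\lambda+\lambda_k)\,\E|D_ku(s,Z_s)|^2
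\le\int_s^Te^{(\lambda+\lambda_k)(t-s)}a_k(s,t)\,dt
\le\int_s^Te^{\lambda(t-s)}a_k\big(\tfrac{s+t}2,t\big)\,dt .
\]
Multiply by $e^{\lambda s}$, integrate over $s\in[0,T]$ and sum over $k$. The
substitution $\sigma=(s+t)/2$ and \eqref{var} yield
\[
\|(\lambda-A)^{1/2}Du\|^2
\le2\int_0^Te^{\lambda t}\sum_k\int_{t/2}^ta_k(\sigma,t)\,d\sigma\,dt
\le2\|f\|^2 .\qedhere
\]
\end{proof}

\section{Proof of weak existence}

Part (i) of the next result is Theorem \ref{main}(i). Part (ii) comes from the
same construction and is used in Section 6.

\begin{proposition}\label{ex}
Let $G:H\to H$ be continuous with $|G(y)|\le C(1+|y|)$, and let $x\in H$.
\begin{enumerate}
\item[(i)] There is a solution $Y$ with drift $G$ and $Y_0=x$.
\item[(ii)] Let $X$ be a solution with a continuous drift $F$ and $X_0=x$. Let
$\tau$ be a stopping time such that $F(X_t)=G(X_t)$ for $t<\tau$. Then $Y$ can be
chosen so that
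\[
|\E\varphi(X)-\E\varphi(Y)|\le\P(\tau<T)
\]
for all $T>0$ and all continuous $\varphi:C([0,T];H)\to[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (ii) we work on the space of $X$. For (i) we take any space with a
cylindrical Wiener process and put $\tau=0$, so that $X$ plays no role. Let
$Z_t=e^{tA}x+W_A(t)$. Starting from $Y^n_0=x$, the relations
\[
Y^n=Z+Jb^n,\qquad
b^n_s=\begin{cases}F(X_s),&s<\tau,\\ G\big(Y^n_{(s-1/n)^+}\big),&s\ge\tau,\end{cases}
\]
define a continuous adapted process $Y^n$ successively on the intervals
$[j/n,(j+1)/n]$. We have $Y^n_t=X_t$ for $t\le\tau$. In particular
$b^n_s=G(Y^n_s)$ for $s<\tau$.

\smallskip\noindent\emph{I Step: compactness.}
Fix $T>0$. The operator $J:L^\infty(0,T;H)\to C([0,T];H)$ is compact. Indeed,
$\pi_NJ$ maps the unit ball to a bounded, uniformly Lipschitz family of
$\pi_NH$-valued functions, so $\pi_NJ$ is compact. Moreover the norm of
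$J-\pi_NJ$ is at most $\int_0^T\sup_{k>N}\lambda_k^{1/2}e^{-\lambda_kt}\,dt$,
which tends to $0$ by dominated convergence.

Let $\beta=4\pi C^2$ and $M_n=\sup_{t\le T}e^{-\beta t}(1+|Y^n_t|)<\infty$. Then
$|b^n_s|\le CM_ne^{\beta s}$ for $s\le T$, so
\[
M_n\le1+\sup_{t\le T}|Z_t|+CM_n\int_0^\infty r^{-1/2}e^{-\beta r}dr
=1+\sup_{t\le T}|Z_t|+\tfrac12M_n .
\]
Hence $\sup_n\sup_{s\le T}|b^n_s|\le2Ce^{\beta T}(1+\sup_{t\le T}|Z_t|)<\infty$
almost surely. Since $J$ is compact, this has two consequences. First, the laws
of $Jb^n$, and so those of $Y^n$, are tight on $C([0,T];H)$. Second, almost
surely the paths $Y^n|_{[0,T]}$ are equicontinuous and lie in one compact subset
of $H$. As $G$ is uniformly continuous on that set, $b^n-G(Y^n)\to0$ uniformly on
$[0,T]$. Therefore
\begin{equation}\label{err}
Y^n-Z-J(G(Y^n))\to0\quad\text{locally uniformly in time, almost surely.}
\end{equation}

\smallskip\noindent\emph{II Step: the limit.}
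By Prokhorov's theorem, a subsequence of $(Y^n,Z,W)$ converges in law in
$C([0,\infty);H\times H\times\R^\N)$, say to $(Y,\hat Z,\hat W)$. For each $s$,
the process $W_{s+\cdot}-W_s$ is independent of $(Y^n,W)|_{[0,s]}$, and
independence is preserved by convergence in law. So $\hat W$ is a cylindrical
Wiener process for the filtration generated by $(Y,\hat W)$. The pair
$(\hat Z,\hat W)$ has the law of $(Z,W)$. Hence it satisfies \eqref{coord} with
$G=0$, that is, $\hat Z_t=e^{tA}x+\hat W_A(t)$. Finally, $y\mapsto J(G(y))$ is
continuous on $C([0,\infty);H)$, so \eqref{err} gives $Y=\hat Z+J(G(Y))$. This
proves (i).

In case (ii) we have $|\E\varphi(X)-\E\varphi(Y^n)|\le\P(\tau<T)$ for every $n$,
and we pass to the limit along the subsequence.
\end{proof}

\section{Proof of weak uniqueness when $|S_\lambda G|\le1/2$}

In this section $G:H\to H$ is continuous and, for some fixed $\lambda>0$,
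\begin{equation}\label{small}
|S_\lambda G(y)|\le\tfrac12,\qquad y\in H.
\end{equation}
By \eqref{S}, such a $G$ is bounded.

\subsection{An a priori estimate}

Let $X$ be a solution with drift $G$ and any initial law. Fix $T>0$, and let
$\|\cdot\|$ be the norm \eqref{norm} for that initial law. Define finite measures
$\nu$ and $\nu_0$ on $[0,T]\times H$ by
\[
\nu(f)=\E\int_0^Tf(t,X_t)\,dt,\qquad\nu_0(f)=\E\int_0^Tf(t,Z_t)\,dt .
\]
For $f\in\cC_n$ and $u$ as in \eqref{u}, put
\[
Bf=\langle G,(-A)^{1/2}Du\rangle\in\cB,\qquad Kf=|(\lambda-A)^{1/2}Du|\in\cB_n .
\]
Since $Bf=\langle S_\lambda G,(\lambda-A)^{1/2}Du\rangle$, condition
\eqref{small} and Theorem \ref{reg} give
\begin{equation}\label{BK}
|Bf|\le\tfrac12Kf\ \text{ pointwise},\qquad\|Kf\|\le\sqrt2\,\|f\| .
\end{equation}
Apply It\^o's formula in $\R^n$ to $u(t,X_t)$, using \eqref{coord}. The drift is
$(Bf-f)(t,X_t)$, and the stochastic integral has a bounded integrand. As
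$u(T,\cdot)=0$ and $\E u(0,X_0)=\nu_0(f)$, taking expectations gives
\begin{equation}\label{duh}
\nu(f)=\nu_0(f)+\nu(Bf),\qquad f\in\cC .
\end{equation}

\begin{lemma}\label{apriori}
For every $f\in\cB$ we have $|\nu(f)|\le4\sqrt T\,\|f\|$.
\end{lemma}

\begin{proof}
Let $N_n$ be the least constant such that $|\nu(f)|\le N_n\|f\|$ for all
$f\in\cB_n$. We first check that a finite such constant exists. The process
$h_t=(-A)^{1/2}\pi_nG(X_t)$ is bounded by a constant $c_n$. Define an equivalent
probability $\Q$ by
\[
\frac{d\Q}{d\P}=\exp\Big(-\sum_{k\le n}\int_0^Th^k_t\,dW^k_t
-\frac12\int_0^T|h_t|^2dt\Big).
\]
Then $\Q=\P$ on $\cF_0$, and $\E_\Q[(d\P/d\Q)^2]=\E[d\P/d\Q]\le e^{c_n^2T}$. By
Girsanov's theorem and \eqref{coord}, the law of $(\pi_nX_t)_{t\le T}$ under $\Q$
is the law of $(\pi_nZ_t)_{t\le T}$ under $\P$. So the Cauchy--Schwarz inequality
gives $N_n\le\sqrt T\,e^{c_n^2T/2}<\infty$.

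Now let $f\in\cC_n$. Since $Kf\in\cB_n$, it follows from \eqref{duh} and
\eqref{BK} that
\[
|\nu(f)|\le\sqrt T\,\|f\|+\tfrac12\nu(Kf)\le\big(\sqrt T+2^{-1/2}N_n\big)\|f\| .
\]
By \eqref{dense} with $\rho=m+\nu$, the resulting bound extends to $f\in\cB_n$.
Thus $N_n\le\sqrt T+2^{-1/2}N_n$, and so $N_n\le4\sqrt T$ for every $n$. This
proves the lemma for $f\in\cC$, and \eqref{dense} extends it to $\cB$.
\end{proof}

\subsection{The contraction argument}

\begin{lemma}\label{uniq}
Under \eqref{small}, two solutions $X$ and $X'$ with drift $G$ and the same
initial law have the same law on $C([0,\infty);H)$.
\end{lemma}

\begin{proof}
\emph{I Step: one-dimensional marginals.}
Fix $T>0$, and let $\nu$ and $\nu'$ be the measures associated with $X$ and $X'$.
The measures $m$ and $\nu_0$ are the same for both solutions. Let $\delta$ be the
least constant such that $|(\nu-\nu')(f)|\le\delta\|f\|$ for all $f\in\cB$. By
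Lemma \ref{apriori}, $\delta\le8\sqrt T$. For $f\in\cC$, \eqref{duh} and
\eqref{BK} give
\[
|(\nu-\nu')(f)|=|(\nu-\nu')(Bf)|\le\delta\,\|Bf\|\le2^{-1/2}\delta\,\|f\| .
\]
By \eqref{dense} with $\rho=m+\nu+\nu'$ we get $\delta\le2^{-1/2}\delta$. Hence
$\delta=0$ and $\nu=\nu'$. For bounded continuous $g$, the continuous functions
$t\mapsto\E g(X_t)$ and $t\mapsto\E g(X'_t)$ therefore coincide on $[0,T]$. As
$T$ is arbitrary, $X_t$ and $X'_t$ have the same law for all $t$.

\smallskip\noindent\emph{II Step: finite-dimensional distributions.}
Let $0=t_0<t_1<\cdots$. We show by induction that
$\xi_j=(X_{t_0},\dots,X_{t_j})$ and $\xi'_j=(X'_{t_0},\dots,X'_{t_j})$ have the
same law. For $j=0$ this is assumed. Suppose that it holds for $j$, and let
$\Gamma\subset H^{j+1}$ be a Borel set with
$\P(\xi_j\in\Gamma)=\P(\xi'_j\in\Gamma)>0$. The event $\{\xi_j\in\Gamma\}$
belongs to $\cF_{t_j}$. Conditionally on it, $W_{t_j+\cdot}-W_{t_j}$ is thus a
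cylindrical Wiener process for $(\cF_{t_j+t})_{t\ge0}$, and by \eqref{coord} the
process $X_{t_j+\cdot}$ is a solution with drift $G$. The same is true of
$X'_{t_j+\cdot}$ conditionally on $\{\xi'_j\in\Gamma\}$. These two solutions have
the same initial law by the induction hypothesis. By the first step,
\[
\P(X_{t_{j+1}}\in\cdot\mid\xi_j\in\Gamma)=\P(X'_{t_{j+1}}\in\cdot\mid\xi'_j\in\Gamma).
\]
Hence $\xi_{j+1}$ and $\xi'_{j+1}$ have the same law. This completes the proof,
since finite-dimensional distributions determine the law on $C([0,\infty);H)$.
\end{proof}

\section{Proof of weak uniqueness for continuous $F$}

We prove Theorem \ref{main}(ii). Let $X$ and $X'$ be weak mild solutions of
\eqref{sde}. For $\lambda>0$ set
\[
G_\lambda(y)=\frac{F(y)}{\max\{1,\,2|S_\lambda F(y)|\}},\qquad
\tau_\lambda=\inf\big\{t\ge0:\ |S_\lambda F(X_t)|\ge\tfrac12\big\},
\]
and define $\tau'_\lambda$ from $X'$ in the same way. These are stopping times,
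being hitting times of a closed set by continuous adapted processes. The map
$G_\lambda$ is continuous and satisfies \eqref{small}, so it is bounded. Moreover
$G_\lambda(X_t)=F(X_t)$ for $t<\tau_\lambda$, and likewise for $X'$.

Applying Proposition \ref{ex}(ii) to $X$ and to $X'$, we obtain two solutions
with drift $G_\lambda$ starting at $x$. By Lemma \ref{uniq} they have the same
law. Hence, for every $T>0$ and every continuous $\varphi:C([0,T];H)\to[0,1]$,
\begin{equation}\label{last}
|\E\varphi(X)-\E\varphi(X')|\le\P(\tau_\lambda<T)+\P(\tau'_\lambda<T).
\end{equation}
By \eqref{S} and dominated convergence, the continuous functions
$t\mapsto|S_\lambda F(X_t)|$ decrease pointwise to $0$ as
$\lambda\uparrow\infty$. By Dini's theorem the convergence is uniform on $[0,T]$.
So almost surely $\tau_\lambda\ge T$ for all large $\lambda$, and
$\P(\tau_\lambda<T)\to0$. The same holds for $\tau'_\lambda$. The left side of
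\eqref{last} does not depend on $\lambda$, so it is zero. Thus $X$ and $X'$ have
the same law on $C([0,\infty);H)$. \qed

\end{document}
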